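\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\let\epsilon\varepsilon

\title{Sequence entropy tuples and optimal mean sensitivity for actions of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
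\maketitle

\begin{abstract}
We show that mean sensitivity detects measure-theoretic sequence entropy tuples for every countable group and every invariant measure, also relative to a factor. One form of the characterization holds along every Følner sequence. We obtain sharp bounds for the sensitivity constants, and we compute the optimal constant in terms of self-joinings over the Kronecker factor. We also answer the questions of García-Ramos and Muñoz-López on diam-mean sensitivity.
\end{abstract}

\section{Introduction}

If an action has positive sequence entropy, where do nearby orbits separate, and how often? By a theorem of Kushnirenko \cite{Ku}, sequence entropy measures the failure of discrete spectrum. Huang, Maass and Ye \cite{HMY} located this failure by means of sequence entropy tuples, and Kerr and Li \cite{KL} described these tuples through combinatorial independence.

The frequency of separation is the subject of mean sensitivity \cite{GR,LY}. A tuple is a mean sensitivity tuple if, given neighbourhoods $U_1,\dots,U_k$ of its entries, each set of positive measure contains $k$ points whose joint orbit visits $U_1\times\dots\times U_k$ with a frequency bounded away from zero. Li and Yu \cite{LY} asked whether this property characterizes sequence entropy tuples. For ergodic measures, García-Ramos and Muñoz-López \cite{GM} proved that it does for pairs and abelian groups, and Li, Liu, Tu and Yu \cite{LLTY} for tuples and $\Z$. The latter paper also gives a non-ergodic counterexample. The strongest result that we know is due to Liu, Xu and Zhang \cite{LXZ}. It covers amenable groups, ergodic measures and tempered Følner sequences. Relative to a factor, Ouyang \cite{O} proved that entropy tuples of ergodic amenable actions are mean sensitivity tuples.

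Theorem \ref{main} gives the characterization for all countable groups, all invariant measures and all factors. Without amenability one may average along a random walk. Without ergodicity, sensitivity is required on a set of positive measure, and we determine exactly when it holds on the whole space. Without temperedness, we ask for separating points at every sufficiently late time and allow them to depend on the time. We call this eventual mean sensitivity.

We then compute how often separation occurs. Suppose for simplicity that $\mu$ is ergodic and that the factor is trivial, and let $f_i$ be the conditional expectation of $1_{U_i}$ on the Kronecker factor. The usual sensitivity constant $\sigma$ and the eventual one $\tau$ both lie between $\int f_1\cdots f_k\,d\mu$ and $\int\min_i f_i\,d\mu$ (Theorem \ref{bounds}). For every action we prove (Theorem \ref{optimal}) that
\[
\max_{\text{ergodic averages}}\tau=\int\min_i f_i\,d\mu,
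\qquad
\max_{\text{Følner averages}}\tau=\sup_\lambda\lambda(U_1\times\dots\times U_k).
\]
In the second formula the group is amenable and $\lambda$ runs over the self-joinings over the Kronecker factor. For weakly mixing measures it also gives the largest value of $\sigma$ over tempered Følner sequences. This fails without weak mixing, and in that case we only have the bounds for $\sigma$, both of which are attained (Proposition \ref{examples}).

The proofs in \cite{LLTY,LXZ} describe the ergodic components of product measures through a homogeneous model of the Kronecker factor. We use Furstenberg's invariant kernels \cite{F} instead, which need neither ergodicity nor a model. Typical tuples only achieve the lower bound, so the tuples that achieve the optimal constants have to be constructed. We do this by couplings.

Section 2 contains the definitions and the facts on almost periodicity that we need. Section 3 proves the characterization and the formulas above, and extends the simplified independence criterion of \cite{GM} to all groups and invariant measures. Section 4 characterizes diam-mean sensitivity pairs and shows that they can occur in systems with discrete spectrum.

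\section{Preliminaries}

We fix a countably infinite group $G$ acting continuously on a compact metric space $X$, and an invariant Borel probability measure $\mu$. The family of Borel sets of positive measure is denoted by $\B^+$. Functions are Borel and real valued. We also fix a refining sequence $(\xi_n)$ of finite Borel partitions that generates the Borel $\sigma$-algebra.

Let $\pi:X\to Y$ be an equivariant Borel map into a standard Borel $G$-space. In the \textbf{absolute case} $Y$ is a point. Let $\Y$ be the $\sigma$-algebra generated by $\pi$, and let $\mu=\int\mu_y\,d\nu(y)$ be the disintegration over $\nu=\pi_*\mu$. On an invariant conull Borel set $Y_0$ we have $\mu_y(\pi^{-1}y)=1$ and $s\mu_y=\mu_{sy}$ for all $s\in G$. Put
\[
A^k_\pi=\{p\in A^k:\pi(p_1)=\dots=\pi(p_k)\},\qquad
\mu^k_\pi=\int\mu_y^{\otimes k}\,d\nu(y).
\]
Then $\mu^k_\pi(A^k_\pi)\geq\mu(A)^k$. The group acts diagonally on $X^k$. We write $\I_k$ for the $\sigma$-algebra of invariant Borel subsets of $X^k$, and $\I=\I_1$. A \textbf{box} is a product $\bU=U_1\times\dots\times U_k$ of Borel sets, with $k\geq2$.

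\subsection{Averaging sequences}

Given a sequence $\beta=(\beta_n)$ of probability measures on $G$, write
$\beta_nh(p)=\sum_s\beta_n(s)h(sp)$.

\begin{definition}
The sequence $\beta$ is \textbf{ergodic} if $\beta_nh\to\E(h|\I_k)$ in $L^1(\mu^k_\pi)$ for every $k\geq1$ and every bounded function $h$ on $X^k$. It is \textbf{pointwise ergodic} if the convergence also holds almost everywhere.
\end{definition}

Both properties pass to subsequences. Nonempty finite sets $F_n\subseteq G$ form a \textbf{Følner sequence} if $|sF_n\Delta F_n|/|F_n|\to0$ for all $s$. It is \textbf{tempered} if $|\bigcup_{j<n}F_j^{-1}F_n|/|F_n|$ is bounded. We identify $F_n$ with its uniform measure. In every probability measure-preserving action, the mean ergodic theorem holds along every Følner sequence. By \cite{L}, the pointwise theorem holds along tempered ones, and every Følner sequence has a tempered subsequence.

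Pointwise ergodic sequences exist on every $G$. Let $\eta$ be a probability measure with support $G$, and take the \textbf{random walk averages} $\beta_n=\frac1n\sum_{j<n}\eta^{*j}$. By Hopf's ergodic theorem for Markov operators \cite[Chapter 1]{Kr}, $\beta_nh$ converges almost everywhere to the projection of $h$ on the functions fixed by $h\mapsto\sum_s\eta(s)h\circ s$. By strict convexity of $L^2$, these are the invariant functions.

\subsection{Sequence entropy}

For a sequence $S=(s_j)$ in $G$ and a finite Borel partition $\alpha$, let
\[
h^S_\mu(\alpha|\pi)=\limsup_n\frac1nH_\mu\Big(\bigvee_{j=1}^ns_j^{-1}\alpha\,\Big|\,\Y\Big).
\]

\begin{definition}
A partition is \textbf{admissible} for $x\in X^k$ if none of its atoms has all of $x_1,\dots,x_k$ in its closure. A non-diagonal $x$ is a \textbf{sequence entropy tuple} (for $\mu$, over $\pi$) if for every admissible finite Borel partition $\alpha$ there is $S$ with $h^S_\mu(\alpha|\pi)>0$.
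\end{definition}

In the absolute case this is the definition of \cite{HMY}.

\subsection{Mean sensitivity}

For a box $\bU$, a point $p\in X^k$ and $A\in\B^+$, put
\[
D_n(p,\bU)=\beta_n\{s:sp_i\in U_i\text{ for all }i\},\qquad
D_n(A,\bU)=\sup_{p\in A^k_\pi}D_n(p,\bU).
\]
We omit $\bU$ when it is understood. The \textbf{sensitivity constants} on $W\in\B^+$ are
\[
\sigma_W(\bU)=\inf_A\sup_{p\in A^k_\pi}\limsup_nD_n(p),\qquad
\tau_W(\bU)=\inf_A\liminf_nD_n(A),
\]
where $A$ runs over the members of $\B^+$ contained in $W$.

\begin{definition}
A non-diagonal $x\in X^k$ is a \textbf{mean sensitivity tuple} along $\beta$ if $\sigma_X(\bU)>0$ for every open box $\bU\ni x$. It is a \textbf{partial mean sensitivity tuple} if for every open box $\bU\ni x$ there is $W\in\B^+$ with $\sigma_W(\bU)>0$. Replacing $\sigma$ by $\tau$ defines the \textbf{eventual} versions of these notions.
\end{definition}

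Along Følner sequences, the first notion is the one used in \cite{GM,LLTY,LXZ} and, over a factor, in \cite{O}. The eventual notion is a variant of sensitivity in the mean \cite{LLTY,LXZ}, where a single time $n$ is required.

\subsection{Independence}

Let $\bU$ be a box and let $E$ assign a Borel set $E(s)$ to each $s\in G$. A finite set $I\subseteq G$ is an \textbf{independence set relative to $E$} if
$\bigcap_{s\in I}(E(s)\cap s^{-1}U_{\omega(s)})\neq\emptyset$ for all $\omega:I\to\{1,\dots,k\}$.

\begin{definition}
A point $x\in X^k$ is an \textbf{$IN_\mu$ tuple} if for every open box $\bU\ni x$ there are $\epsilon,c>0$ and arbitrarily large finite sets $F\subseteq G$ with the following property. Whenever $\mu(E(s))\geq1-\epsilon$ for all $s$, the set $F$ contains an independence set relative to $E$ of size at least $c|F|$. If this is only required of constant maps $E$, then $x$ is a \textbf{$\B$-$IN_\mu$ tuple}.
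\end{definition}

\begin{theorem}[{\cite[Section 4]{KL}}]\label{KerrLi}
In the absolute case, a non-diagonal tuple is an $IN_\mu$ tuple exactly when it is a sequence entropy tuple.
\end{theorem}

This result is used only in Section \ref{sec:ind}.

\subsection{Almost periodicity}

The material in this subsection is a version of the theory of compact extensions of Furstenberg and Zimmer \cite{F,Z}. We include proofs because we need it without ergodicity.

\begin{definition}
Let $\A$ consist of the bounded functions $\phi$ with the following property. For each $\epsilon>0$ there is a countable Borel partition $\mathcal P$ of a conull set such that
\begin{equation}\label{eq:ap}
|\phi(sp)-\phi(sq)|\leq\epsilon\quad\text{for all }s\in G,\ P\in\mathcal P,\ (p,q)\in P^2_\pi.
\end{equation}
The \textbf{Kronecker algebra over $\pi$} is the $\sigma$-algebra $\K$ generated by $\A$.
\end{definition}

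The class $\A$ is stable under translation by $G$, under changes on null sets, and under taking continuous functions of finitely many members. It contains the indicators of the sets in $\Y$ and in $\I$. Hence $\K$ is invariant and contains $\Y$, $\I$ and the Borel null sets. The sets whose indicators lie in the $L^1$-closure of $\A$ form a $\sigma$-algebra containing all sets $\{\phi>t\}$ with $\phi\in\A$. So $\A$ is dense in $L^1(\K)$.

\begin{lemma}\label{compact}
For $h\in L^1(\K)$ we have $\|h\circ s-\E(h\circ s|\mathcal C)\|_1\to0$ as $n\to\infty$, uniformly over $s\in G$ and over $\sigma$-algebras $\mathcal C\supseteq\xi_n\vee\Y$.
\end{lemma}

\begin{proof}
We may assume that $h\in\A$ and $|h|\leq1$. Take $\mathcal P$ as in \eqref{eq:ap}. Let $c_{s,P}(x)$ be the mean of $h\circ s$ over $P$ with respect to $\mu_{\pi(x)}$, or $0$ if $\mu_{\pi(x)}(P)=0$. This function is $\Y$-measurable, and $|h\circ s-c_{s,P}|\leq\epsilon$ a.e.\ on $P$. Choose $P_1,\dots,P_r\in\mathcal P$ of total measure greater than $1-\epsilon$. For large $n$ there are unions $Q_j$ of atoms of $\xi_n$ with $\sum_j\mu(P_j\Delta Q_j)<\epsilon$. Then $h\circ s$ is within $3\epsilon$ in $L^1$ of the $\mathcal C$-measurable function $\sum_j1_{Q_j}c_{s,P_j}$, and so within $6\epsilon$ of $\E(h\circ s|\mathcal C)$.
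\end{proof}

\begin{remark}
In the absolute case $\K$ is the usual Kronecker algebra. Indeed, bounded $\K$-measurable functions have precompact orbits by Lemma \ref{compact}. Conversely, let $\psi=(\psi_1,\dots,\psi_r)$ be an orthonormal basis of an invariant subspace of $L^2(\mu)$. Then $|\psi(sp)-\psi(sq)|=|\psi(p)-\psi(q)|$ for $p,q$ in a conull set, so bounded Lipschitz functions of $\psi$ belong to $\A$.
\end{remark}

\begin{lemma}\label{kernel}
Let $h,h_1,\dots,h_k$ be bounded functions on $X$.
\begin{enumerate}[(a)]
\item With respect to $\mu^k_\pi$, the function $\E(h_1\otimes\dots\otimes h_k|\I_k)$ is unchanged if each $h_i$ is replaced by $\E(h_i|\K)$.
\item If $\E(h|\K)=0$, $\gamma$ is a finite partition and $\beta$ is ergodic, then
\[\sum_s\beta_n(s)\|\E(h\circ s|\gamma\vee\Y)\|_1\to0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Theta$ be a bounded invariant function on $X\times X^{k-1}$, and let $g=h_2\otimes\dots\otimes h_k$. Put
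\[\phi(p)=\int\Theta(p,z)g(z)\,d\mu_{\pi(p)}^{\otimes(k-1)}(z).\]
If $\pi(p)=y\in Y_0$, invariance gives $\phi(sp)=\int\Theta(p,z)g(sz)\,d\mu_y^{\otimes(k-1)}(z)$. Let $(c_j)$ be dense in $C(X^{k-1})$. Partition $\pi^{-1}Y_0$ according to the least $j$ for which $\Theta(p,\cdot)$ is within $\epsilon$ of $c_j$ in $L^1(\mu_{\pi(p)}^{\otimes(k-1)})$. If $p,q$ lie in the same piece and the same fibre, then $|\phi(sp)-\phi(sq)|\leq2\epsilon\|g\|_\infty$ for all $s$. Thus $\phi\in\A$. So $\int(h_1\otimes g)\Theta\,d\mu^k_\pi=\int h_1\phi\,d\mu$ depends only on $\E(h_1|\K)$. The other coordinates are treated in the same way.

(b) We have $\|\E(h\circ s|\gamma\vee\Y)\|_1=\sum_{C\in\gamma}\|\E(1_C\cdot h\circ s|\Y)\|_1$. By (a),
\[
\sum_s\beta_n(s)\|\E(1_C\cdot h\circ s|\Y)\|_2^2=\int_{C\times C}\beta_n(h\otimes h)\,d\mu^2_\pi\to0.
\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

Fix bounded functions $\zeta_1,\zeta_2,\dots$ forming an $L^1$-dense subset of the kernel of $\E(\cdot|\K)$, and put
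\[R_j(s,\gamma)=\sum_{l\leq j}\|\E(\zeta_l\circ s|\gamma\vee\Y)\|_1.\]
By Lemma \ref{kernel}(b), the random walk averages of $R_j(\cdot,\gamma)$ tend to zero. In particular $\inf_sR_j(s,\gamma)=0$. If $\gamma_j$ refines $\xi_j$ and $R_j(s_j,\gamma_j)\to0$, then
\begin{equation}\label{eq:mix}
\|\E(h\circ s_j|\gamma_j\vee\Y)-\E(h|\K)\circ s_j\|_1\to0\quad\text{for all }h\in L^1(\mu).
\end{equation}
To see this, apply Lemma \ref{compact} to $\E(h|\K)$ and approximate $h-\E(h|\K)$ by some $\zeta_l$.

\section{Characterization of sequence entropy tuples}

For a box $\bU$ we write
\[
f_i=\E(1_{U_i}|\K),\qquad \ell_\bU=\E(f_1\cdots f_k|\I),\qquad u_\bU=\E(\min_if_i|\I),
\]
with $0\leq f_i\leq1$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
u_\bU^k\leq\ell_\bU\leq u_\bU.
\end{equation}
We also choose a $\K$-measurable partition $B_1,\dots,B_k$ of $X$ such that $f_i=\min_jf_j$ on $B_i$.

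\subsection{Mean sensitivity tuples}

The absolute case of the first proposition is known \cite{HMY,LXZ}, and we follow the same argument. Sequence entropy relative to a factor goes back to Hulse \cite{Hu}.

\begin{proposition}\label{entropy}
A non-diagonal $x\in X^k$ is a sequence entropy tuple if and only if $\int\ell_\bU\,d\mu>0$ for every open box $\bU\ni x$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a finite partition. For all $S$ and $m$,
\[h^S_\mu(\alpha|\pi)\leq\sup_sH_\mu(s^{-1}\alpha|\xi_m\vee\Y).\]
So $h^S_\mu(\alpha|\pi)=0$ if $\alpha$ is $\K$-measurable, by Lemma \ref{compact}. If it is not, choose $s_j$ inductively with $R_j(s_j,\gamma_j)<1/j$, where $\gamma_j=\xi_j\vee\bigvee_{t<j}s_t^{-1}\alpha$. By \eqref{eq:mix} we have $H_\mu(s_j^{-1}\alpha|\gamma_j\vee\Y)\to H_\mu(\alpha|\K)$, and the chain rule gives $h^S_\mu(\alpha|\pi)\geq H_\mu(\alpha|\K)>0$. Hence $x$ fails to be a sequence entropy tuple exactly when it has a $\K$-measurable admissible partition.

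Given such a partition, choose open sets $U_i\ni x_i$ so that each atom misses some $U_i$. Then $f_i=0$ a.e.\ on that atom, so $\ell_\bU=0$.

Conversely, suppose that $\ell_\bU=0$ for an open box $\bU\ni x$. After shrinking the box we have $\bigcap_iU_i=\emptyset$. Since $\min_if_i=0$, each $B_i\cap U_i$ is null. Move every point $z$ of these null sets to the first $B_j$ with $z\notin U_j$. The $i$-th atom of the new partition misses $U_i$, so this partition is admissible. It is still $\K$-measurable.
\end{proof}

The next lemma controls all the points of a small set at once. Part (ii) is a relative form of the equicontinuity in the mean of almost periodic functions \cite{Yu}.

\begin{lemma}\label{local}
Let $\beta$ be ergodic, $A\in\B^+$, $\epsilon>0$, and let $\mathcal H$ be a finite family of bounded functions. There are $A'\in\B^+$ with $A'\subseteq A$ and an infinite set $N\subseteq\N$ such that for $n\in N$ and $h\in\mathcal H$:
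\begin{enumerate}[(i)]
\item $|\beta_nh(p)-\E(h|\I)(q)|\leq\epsilon$ for all $p,q\in A'$;
\item if $h$ is $\K$-measurable, then $\sum_s\beta_n(s)|h(sp)-h(sq)|\leq\epsilon$ for all $(p,q)\in(A')^2_\pi$.
\end{enumerate}
If $\beta$ is pointwise ergodic, $N$ can be taken cofinite.
\end{lemma}

\begin{proof}
Let $\delta=\epsilon/5$. For each $\K$-measurable $h\in\mathcal H$ choose $\phi_h\in\A$, so that $r=\sum_h|h-\phi_h|$ has integral less than $\delta\mu(A)$. By Markov's inequality, $\E(r|\I)\leq\delta$ on a subset $A'$ of $A$ of positive measure. Shrink $A'$ so that each $\E(h|\I)$ oscillates by at most $\delta$ on it, and each $\phi_h$ satisfies \eqref{eq:ap} on it with constant $\delta$.

Along a subsequence, the averages of $r$ and of all $h\in\mathcal H$ converge a.e. If $\beta$ is pointwise ergodic, we take the whole sequence. By Egorov's theorem we may shrink $A'$ so that the convergence is uniform on it. For large $n$ in the subsequence, (i) holds, and the sum in (ii) is at most $\delta+\beta_nr(p)+\beta_nr(q)\leq5\delta$.
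\end{proof}

\begin{theorem}\label{bounds}
Let $\beta$ be ergodic, $\bU$ a box and $W\in\B^+$. Then
\[
\essinf_W\ell_\bU\leq\tau_W(\bU)\leq\essinf_Wu_\bU
\qquad\text{and}\qquad
\essinf_W\ell_\bU\leq\sigma_W(\bU).
\]
If $\beta$ is pointwise ergodic, then also $\sigma_W(\bU)\leq\essinf_Wu_\bU$.
\end{theorem}

\begin{proof}
Let $A\subseteq W$ have positive measure. Apply Lemma \ref{local} to $f_1,\dots,f_k$ and their product. For $n\in N$ and $p\in(A')^k_\pi$, the number $\beta_n(f_1\otimes\dots\otimes f_k)(p)$ is within $(k-1)\epsilon$ of $\beta_n(f_1\cdots f_k)(p_1)$, and hence within $k\epsilon$ of $\ell_\bU(p_1)$. By Lemma \ref{kernel}(a),
\begin{equation}\label{eq:typical}
|\E(1_\bU|\I_k)(p)-\ell_\bU(p_1)|\leq k\epsilon\quad\text{for $\mu^k_\pi$-a.e.\ }p\in(A')^k_\pi.
\end{equation}
So the mean of $D_n$ over $(A')^k_\pi$ converges, along the whole sequence, to a number that is at least $\essinf_W\ell_\bU-k\epsilon$. This gives the lower bound for $\tau_W$. By the reverse Fatou inequality it also gives the lower bound for $\sigma_W$.

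For the upper bounds, let $c>\essinf_Wu_\bU$ and $A=W\cap\{u_\bU<c\}$. For every $z\in X^k$, by considering the index $i$ with $z_1\in B_i$, we see that
\[
1_\bU(z)\leq\sum_i1_{U_i\cap B_i}(z_i)+\sum_i|1_{B_i}(z_i)-1_{B_i}(z_1)|.
\]
Since $\I\subseteq\K$, we have $\sum_i\E(1_{U_i\cap B_i}|\I)=u_\bU$. Lemma \ref{local}, applied to the functions $1_{B_i}$ and $1_{U_i\cap B_i}$, now gives $D_n(A')\leq c+2k\epsilon$ for $n\in N$. This bounds $\tau_W$, and it bounds $\sigma_W$ when $N$ is cofinite.
\end{proof}

\begin{theorem}\label{main}
Let $G$ be any countably infinite group, $\mu$ any invariant measure and $\pi$ any factor map. For a non-diagonal $x\in X^k$, the following are equivalent.
\begin{enumerate}
\item $x$ is a sequence entropy tuple.
\item $x$ is a partial mean sensitivity tuple along some (equivalently, every) pointwise ergodic sequence.
\item $x$ is a partial eventual mean sensitivity tuple along some (equivalently, every) ergodic sequence.
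\end{enumerate}
With the word ``partial'' deleted, each of 2 and 3 is equivalent to the condition that $\essinf_X\ell_\bU>0$ for every open box $\bU\ni x$. If $\mu$ is ergodic, this condition is equivalent to 1.
\end{theorem}

\begin{proof}
By Theorem \ref{bounds} and \eqref{eq:jensen}, for the sequences in question each of $\sigma_W(\bU)$ and $\tau_W(\bU)$ is positive exactly when $\essinf_W\ell_\bU>0$. This holds for some $W$ exactly when $\int\ell_\bU\,d\mu>0$, so Proposition \ref{entropy} gives the equivalences. Taking $W=X$ gives the second assertion. For ergodic $\mu$ the function $\ell_\bU$ is constant.
\end{proof}

Condition 2 applies to random walk averages on any group and to tempered Følner sequences. Condition 3 applies to all Følner sequences.

\subsection{The optimal constants}

By \eqref{eq:typical}, typical tuples from a small set visit $\bU$ with frequency close to $\ell_\bU$. We now determine what exceptional tuples can achieve.

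A \textbf{self-joining over $\K$} is an invariant probability measure $\lambda$ on $X^k$, with all marginals equal to $\mu$, such that for each $B\in\K$ we have $1_B(z_1)=\dots=1_B(z_k)$ for $\lambda$-a.e.\ $z$. Let $v_{\lambda,\bU}$ be the $\I$-measurable function determined by
\[\int_Bv_{\lambda,\bU}\,d\mu=\lambda(\bU\cap\{z_1\in B\}),\qquad B\in\I.\]
Let $v_\bU$ be the essential supremum of the family $(v_{\lambda,\bU})_\lambda$. For ergodic $\mu$ it is the constant $\sup_\lambda\lambda(\bU)$.

\begin{theorem}\label{optimal}
The following statements hold for all $k$, all boxes $\bU$ and all $W\in\B^+$, with sequences that do not depend on these data.
\begin{enumerate}[(a)]
\item There is an ergodic sequence along which $\tau_W(\bU)=\essinf_Wu_\bU$.
\item Along every Følner sequence, $\tau_W(\bU)\leq\essinf_Wv_\bU$. If the sequence is tempered, the same bound holds for $\sigma_W(\bU)$.
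\item If $G$ is amenable, there is a tempered Følner sequence along which $\tau_W(\bU)=\essinf_Wv_\bU$.
\item In the absolute case, if $\mu$ is weakly mixing, the sequence in (c) also satisfies $\sigma_W(\bU)=\sup_\lambda\lambda(\bU)$, where $\lambda$ runs over all $k$-fold self-joinings of $\mu$.
\end{enumerate}
\end{theorem}

Call a box \textbf{simple} if its sides are unions of atoms of some $\xi_m$. It is enough to prove the lower bounds for simple boxes, by the next lemma.

\begin{lemma}\label{simple}
Let $\beta$ be ergodic. Let $w_\bU$ stand for $u_\bU$, or for $v_{\lambda,\bU}$ with $\lambda$ fixed. Suppose that for all simple boxes, all $A\in\B^+$ and all $c$,
\[w_\bU>c\text{ on }A\quad\Longrightarrow\quad\liminf_nD_n(A,\bU)\geq c.\]
Then this holds for all boxes. For pointwise ergodic $\beta$, the same is true with $\sup_{p\in A^k_\pi}\limsup_nD_n(p,\bU)$ in place of $\liminf_nD_n(A,\bU)$.
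\end{lemma}

\begin{proof}
Suppose that $w_\bU>c$ on $A$. Choose a simple box $\bV$ such that $r=\sum_i1_{U_i\Delta V_i}$ has integral less than $\epsilon\mu(A)$. The definitions give $|w_\bU-w_\bV|\leq\E(r|\I)$. After shrinking $A$ we therefore have $\E(r|\I)\leq\epsilon$ and $w_\bV>c-\epsilon$ on $A$.

Apply Lemma \ref{local} to an arbitrary subsequence of $\beta$, to the functions $1_{U_i\Delta V_i}$ and to $\epsilon/k$. Along a further subsequence we get $|D_n(p,\bU)-D_n(p,\bV)|\leq2\epsilon$ for all $p\in(A')^k$. The hypothesis for $\bV$ and $A'$ then gives $\liminf_nD_n(A,\bU)\geq c-3\epsilon$. For pointwise ergodic $\beta$ the comparison holds for all large $n$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(a)]
We first construct the sequence. For each $k\geq1$ choose a countable dense subset of the kernel of $\E(\cdot|\I_k)$ in $L^2(\mu^k_\pi)$. After multiplication by positive weights, these functions are the coordinates of a vector $\Phi$ of norm at most $1$ in a Hilbert direct sum. The random walk averages of $\Phi$ tend to $0$.

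Given $s_1,\dots,s_{j-1}$, put $S_{j-1}=\sum_{t<j}\Phi\circ s_t$ and $\gamma_j=\xi_j\vee\bigvee_{t<j}s_t^{-1}\xi_j$. The random walk averages of
\[s\mapsto\langle S_{j-1},\Phi\circ s\rangle+j^2R_j(s,\gamma_j)\]
tend to $0$, so this function is at most $1$ at some $s_j$. Since $\|S_{j-1}\|\leq j-1$, we get $R_j(s_j,\gamma_j)\leq1/j$, and \eqref{eq:mix} holds. We also get $\|S_j\|^2\leq\|S_{j-1}\|^2+3$, so $\|S_n\|/n\to0$. Thus $\beta_n=\frac1n\sum_{j\leq n}\delta_{s_j}$ is ergodic, and the upper bound for $\tau_W$ follows from Theorem \ref{bounds}.

Let the sides of $\bU$ be unions of atoms of $\xi_m$, and suppose that $u_\bU>c$ on $A\in\B^+$. Apply Lemma \ref{local} to an arbitrary subsequence of $\beta$ and to $f_1,\dots,f_k,\min_if_i$, obtaining $A'$ and $N$. Put $h_i=1_{U_i}-f_i$ and
\[\theta_j(y)=\sum_i\sum_{C\in\gamma_j}\Big|\int_{C\cap A'}h_i\circ s_j\,d\mu_y\Big|.\]
Then $\int\theta_j\,d\nu=\sum_i\|\E(1_{A'}\cdot h_i\circ s_j|\gamma_j\vee\Y)\|_1$. This tends to $0$ by \eqref{eq:mix}, because $A'$ is approximated by unions of atoms of $\gamma_j$. For each large $n\in N$ we can thus choose $y\in Y_0$ with
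\[\frac1n\sum_{j\leq n}\theta_j(y)<\epsilon\mu_y(A').\]
Let $\rho=\mu_y(\cdot\,|A')$ and fix $q\in A'\cap\pi^{-1}y$.

For each $i$, consider the random word $(1_{U_i}(s_jp))_{j\leq n}$, where $p$ has law $\rho$. Let $a_{ij}$ be the conditional probability that its $j$-th symbol is $1$, given the earlier symbols. For $j\geq m$ the earlier symbols are $\gamma_j$-measurable. Writing $1_{U_i}=h_i+f_i$, we obtain
\[
\sum_i\E|a_{ij}-f_i(s_jq)|\leq\frac{\theta_j(y)}{\mu_y(A')}+\sum_i\int|f_i(s_jp)-f_i(s_jq)|\,d\rho(p).
\]
Now generate all $k$ words from the same independent uniform variables $t_1,\dots,t_n\in[0,1]$, by making the $j$-th symbol of word $i$ equal to $1$ when $t_j\leq a_{ij}$. Each word keeps its law. The probability that all $k$ words have a $1$ in place $j$ is
\[\E\min_ia_{ij}\geq\min_if_i(s_jq)-\sum_i\E|a_{ij}-f_i(s_jq)|.\]
Average over $j$ and use (i) and (ii) of Lemma \ref{local}. The expected proportion of such places is at least $c-(k+2)\epsilon-m/n$. Some $k$-tuple of words of positive probability has at least this proportion. Each of its words has positive probability under $\rho$, so it comes from a point of $A'\cap\pi^{-1}y$. Hence $D_n(A)\geq c-(k+2)\epsilon-m/n$ for large $n\in N$.

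The subsequence and $\epsilon$ were arbitrary, so $\liminf_nD_n(A)\geq c$. Lemma \ref{simple} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(b)]
Passing to a subsequence does not decrease $\tau_W$, so we may assume that $(F_n)$ is tempered. Let $c>\essinf_Wv_\bU$ and $A=W\cap\{v_\bU<c\}$. It suffices to find $A'\subseteq A$ of positive measure with $\limsup_nD_n(A')\leq c$. Suppose that there is none.

Let $\mathcal D$ be a countable dense subset of $C(X,[0,1])$ containing $1$. Let $\mathcal G$ consist of $\mathcal D$, the functions $1_{U_i}$, and the functions $1_B,1_{B^c}$ for $B$ in a countable dense subfamily of $\K$. List as $h_1,h_2,\dots$ the members of $\mathcal G$ and the functions $|g-g'|$ with $g,g'\in\mathcal G$.

Fix $m$. By exhaustion, $A$ is, up to a null set, a countable disjoint union of sets $A_j\in\B^+$ satisfying the conclusions of Lemma \ref{local} for $h_1,\dots,h_m$, for $\epsilon=1/m$ and for all large $n$. For each $j$ choose such an index $n_j\geq m$ and a point $p^j\in(A_j)^k_\pi$ with $D_{n_j}(p^j)>c$. Put
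\[\lambda_m=\sum_j\frac{\mu(A_j)}{|F_{n_j}|}\sum_{s\in F_{n_j}}\delta_{sp^j}.\]
Along a subsequence, $\lambda_m$ converges weak* to a measure $\lambda'$, which is invariant by the Følner property. Let $w=\E(1_A|\I)$. By (i), for all $l$ and $i$,
\[\int h_l(z_i)\,d\lambda_m(z)\to\int_A\E(h_l|\I)\,d\mu=\int h_lw\,d\mu.\]
So all marginals of $\lambda'$ equal $w\mu$. Approximate members of $\mathcal G$ in $L^1(\mu)$ by members of $\mathcal D$, and use the last display to control the errors. This shows that, along the subsequence,
\[\int g_1\otimes\dots\otimes g_k\,d\lambda_m\to\int g_1\otimes\dots\otimes g_k\,d\lambda'\qquad(g_i\in\mathcal G).\]
In particular $\lambda'(\bU)\geq c\mu(A)$. By (ii) we also get $\lambda'\{z_i\in B,\ z_{i'}\notin B\}=0$ for all $i,i'$, first for $B$ in the dense subfamily and then for all $B\in\K$.

Let $\lambda$ be the sum of $w(z_1)^{-1}\lambda'$ and the image of $\mu|_{\{w=0\}}$ on the diagonal. Since $w(z_i)=w(z_1)$ for $\lambda'$-a.e.\ $z$, this is a self-joining over $\K$, and $\lambda'=w(z_1)\lambda$. Therefore
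\[\lambda'(\bU)=\int w\,v_{\lambda,\bU}\,d\mu=\int_Av_{\lambda,\bU}\,d\mu<c\mu(A),\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(c) and (d)]
Start with any Følner sequence $(E_n)$. Put $\gamma_n=\xi_n\vee\bigvee_{s\in E_n}s^{-1}\xi_n$, and choose $g_n$ with $R_n(g_n,\gamma_n)<1/n$. The sets $F_n=E_ng_n^{-1}$ form a Følner sequence. From now on $n$ runs along a subsequence for which $(F_n)$ is tempered. In view of (b), only lower bounds are needed.

Let $\bU$ be simple, let $\lambda$ be a self-joining over $\K$, and suppose that $v_{\lambda,\bU}>c$ on $A\in\B^+$. Consider the invariant set
\[\Omega=\{z\in X^k:\E_\lambda(1_\bU|\I_k)(z)>c\}.\]
The first marginal of $\lambda|_\Omega$ has an invariant density $r$ with respect to $\mu$. By the definition of $v_{\lambda,\bU}$ we have $v_{\lambda,\bU}\leq c$ a.e.\ on $\{r=0\}$, so $r>0$ a.e.\ on $A$. The function $a=\E(1_A|\K)$ is also positive a.e.\ on $A$. Hence $Q=\Omega\cap\{a(z_1)>\delta\}$ has positive $\lambda$-measure for some $\delta>0$.

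Write $\gamma_n(x)$ for the atom containing $x$, and put
\[b_n(x)=\mu_{\pi(x)}\big(g_n^{-1}A\,\big|\,\gamma_n(x)\big)=\E(1_A\circ g_n|\gamma_n\vee\Y)(x).\]
By \eqref{eq:mix}, $\|b_n-a\circ g_n\|_1\to0$. Since $\lambda$ is a joining over $\K$, almost every $z\in g_n^{-1}Q$ satisfies $a(g_nz_i)>\delta$ and $\pi(z_i)=\pi(z_1)\in Y_0$ for all $i$. The sets $g_n^{-1}Q\subseteq\Omega$ all have the same positive measure. Combining these facts with the mean ergodic theorem for $\lambda$ along $(E_n)$, we find for each large $n$ a point $z\in X^k_\pi$ with $\pi(z_1)\in Y_0$ such that
\begin{equation}\label{eq:good}
b_n(z_i)>0\text{ for all }i,\qquad\frac1{|E_n|}\sum_{s\in E_n}1_\bU(sz)>c.
\end{equation}
Choose $q_i\in g_n^{-1}A\cap\gamma_n(z_i)$ with $\pi(q_i)=\pi(z_1)$, and set $p_i=g_nq_i$. Then $p\in A^k_\pi$. For $s\in E_n$, the points $sg_n^{-1}p_i$ and $sz_i$ lie in the same atom of $\xi_n$. So $D_n(p)>c$ once the sides of $\bU$ are unions of atoms of $\xi_n$.

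By Lemma \ref{simple}, $\liminf_nD_n(A)\geq c$ for every box with $v_{\lambda,\bU}>c$ on $A$. If $c<\essinf_Wv_\bU$, then every subset of $W$ of positive measure contains such a set $A$, for some $\lambda$. This proves (c).

In (d), $\K$ is trivial and every self-joining is over $\K$. Let $\bU$ be simple and $c<\lambda(\bU)$. For any $A_1,\dots,A_k\in\B^+$, formula \eqref{eq:mix} gives $\E(1_{A_i}\circ g_n|\gamma_n)\to\mu(A_i)$ in $L^1$. So for every large $n$ we obtain \eqref{eq:good} with $A_i$ in place of $A$ in the $i$-th coordinate. The sets $A_i'=A_i\cap g_n\gamma_n(z_i)$ then have positive measure, and $D_n>c$ on $A_1'\times\dots\times A_k'$.

Start with $A_i=A$, replace each $A_i'$ by a compact subset of positive measure, and repeat with larger and larger $n$. A point $p\in A^k$ in the intersection of the nested compact products satisfies $\limsup_nD_n(p)\geq c$. Lemma \ref{simple} gives (d).
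\end{proof}

\begin{proposition}\label{examples}
Both bounds for $\sigma_X$ in Theorem \ref{bounds} are attained along tempered Følner sequences, by ergodic $\Z$-actions with $\ell_\bU<u_\bU$. Without weak mixing, one can have $\sigma_X(\bU)=\ell_\bU<v_\bU$ along every Følner sequence.
\end{proposition}

\begin{proof}
We work in the absolute case. For the $(\frac12,\frac12)$ Bernoulli shift and $\bU=[0]\times[1]$, we have $\ell_\bU=\frac14$ and $u_\bU=\frac12$. The graph of the map that exchanges the two symbols carries a joining with $\lambda(\bU)=\frac12$. So Theorem \ref{optimal}(d) gives $\sigma_X(\bU)=\frac12$.

Next let $T(x,y)=(x+\alpha,y+x)$ act on $\T^2$ with Lebesgue measure, where $\alpha$ is irrational. Let $U_1=\T\times[0,\frac12)$ and $U_2=\T\times[\frac12,1)$. The Kronecker factor is the first coordinate. Thus $\ell_\bU=\frac14$, and the graph of $(x,y)\mapsto(x,y+\frac12)$ shows that $v_\bU=u_\bU=\frac12$.

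Take $p=(x,y)$ and $q=(x+\theta,y+t)$ in a square of small side $\delta$. The second coordinates of $T^np$ and $T^nq$ are $y_n=y+nx+\binom n2\alpha$ and $y_n+t+n\theta$. Let $\Lambda$ be the closure of $\Z\theta$ in $\T$. By Weyl's theorem, $(y_n,n\theta)$ is equidistributed in $\T\times\Lambda$ uniformly over long intervals, and therefore along every Følner sequence. So $D_n((p,q))\to\int_\Lambda\|t+b\|\,db$, where $\|\cdot\|$ is the distance to $0$ in $\T$.

If $\theta=0$, this limit is at most $\delta$. Otherwise $\Lambda$ is $\T$ or is cyclic of order at least $1/\delta$, and the limit is at most $\frac14+\delta$. Together with Theorem \ref{bounds}, this gives $\sigma_X(\bU)=\frac14$.
\end{proof}

\subsection{Independence}\label{sec:ind}

The next result was proved in \cite{GM} for pairs, abelian groups and ergodic measures. From here on we work in the absolute case.

\begin{theorem}
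For every countably infinite group and every invariant measure, a non-diagonal tuple is an $IN_\mu$ tuple if and only if it is a $\B$-$IN_\mu$ tuple.
\end{theorem}

\begin{proof}
Every $IN_\mu$ tuple is a $\B$-$IN_\mu$ tuple by definition. Suppose that $x$ is not an $IN_\mu$ tuple. By Theorem \ref{KerrLi} and Proposition \ref{entropy}, some open box $\bU\ni x$ has $\mu(U_i\cap B_i)=0$ for all $i$. Given $\epsilon,c>0$, choose $\phi_i\in\A$ such that
\[L=\bigcup_i\big((U_i\cap B_i)\cup\{|1_{B_i}-\phi_i|\geq\tfrac14\}\big)\]
has measure less than $c\epsilon/(4k)$. Choose disjoint Borel sets $P_1,\dots,P_r$, of total measure greater than $1-\epsilon/2$, on which all the $\phi_i$ satisfy \eqref{eq:ap} with constant $\frac14$. For each $j$ and $s$, the set $sP_j\setminus L$ lies in a single $B_i$. Hence there is an index $\omega_j(s)$ with $sP_j\cap U_{\omega_j(s)}\subseteq L$.

For a finite set $F\subseteq G$, let $D$ consist of the points $p\in\bigcup_jP_j$ such that $sp\in L$ for at most $c|F|/(2k)$ elements $s\in F$. Markov's inequality gives $\mu(D)\geq1-\epsilon$. Suppose that $I\subseteq F$ is an independence set relative to $D$ with $|I|\geq c|F|$. Then every $\omega:I\to\{1,\dots,k\}$ agrees with some $\omega_j$ in at most $|I|/(2k)$ places. For a fixed $j$, Chebyshev's inequality shows that the proportion of such $\omega$ is at most $4k/|I|$. So $|F|\leq4kr/c$, and $x$ is not a $\B$-$IN_\mu$ tuple.
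\end{proof}

\section{Diam-mean sensitivity pairs}

In this section $G$ is amenable, $\mu$ is ergodic, and $\overline D$ is the upper density along an arbitrary Følner sequence $(F_n)$. For Borel sets $U_1,U_2$ put
\[\Delta(U_1,U_2)=\inf_{A\in\B^+}\overline D\{s:sA\text{ meets both }U_1\text{ and }U_2\}.\]

\begin{definition}[\cite{GM}]
Distinct points $x_1,x_2$ form a \textbf{diam-mean sensitivity pair} if $\Delta(U_1,U_2)>0$ for all open $U_i\ni x_i$. The action is \textbf{$\mu$-diam-mean sensitive} if
\[\inf_{A\in\B^+}\limsup_n\frac1{|F_n|}\sum_{s\in F_n}\operatorname{diam}(sA)>0.\]
\end{definition}

Three questions are left open in \cite{GM}: whether these pairs are always sequence entropy pairs, whether a system with discrete spectrum can be $\mu$-diam-mean sensitive, and whether the property is an isomorphism invariant. We answer them by computing $\Delta$.

By Mackey's theorem \cite{M}, the Kronecker factor is given by a measurable map $\kappa:X\to Z$. Here $Z$ is a homogeneous space of a compact metrizable group $\Gamma$, and $G$ acts through a homomorphism into $\Gamma$ with dense image. Let $m_\Gamma$ be the Haar measure and let $m=\kappa_*\mu$ be the $\Gamma$-invariant measure on $Z$. Write $C(U)$ for the closed support of $\kappa_*(\mu|_U)$.

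\begin{theorem}\label{diam}
For all Borel sets $U_1,U_2$ we have $\Delta(U_1,U_2)=m(C(U_1)\cap C(U_2))$.
\end{theorem}

\begin{proof}
Put $C_i=C(U_i)$. The images in $\Gamma$ of the uniform measures on $F_n$ converge to $m_\Gamma$, since every limit is invariant under a dense subgroup. Choose an invariant conull set $X_0$ on which $\kappa$ is equivariant and for which $\kappa(U_i\cap X_0)\subseteq C_i$.

Give $Z$ an invariant metric, fix $z\in Z$, and let $A=X_0\cap\kappa^{-1}(B(z,\epsilon))$. If $sA$ meets $U_1$ and $U_2$, then $sz$ lies in the closed $\epsilon$-neighbourhoods of both $C_1$ and $C_2$. The upper density of such $s$ is at most the $m$-measure of the intersection of these neighbourhoods. Letting $\epsilon\to0$ gives $\Delta(U_1,U_2)\leq m(C_1\cap C_2)$.

Now let $A\in\B^+$ be arbitrary. Regard $a=\E(1_A|\K)$ and $f_i=\E(1_{U_i}|\K)$ as functions on $Z$. The functions $\psi_i(t)=\int a(z)f_i(tz)\,dm(z)$ are continuous on $\Gamma$. By Lemma \ref{kernel}(b) with $\gamma=\{A,A^c\}$, the averages over $F_n$ of $|\mu(A\cap s^{-1}U_i)-\psi_i(s)|$ tend to $0$. So the set of $s$ for which $sA$ meets both $U_i$ has lower density at least $m_\Gamma\{\psi_1>\delta,\psi_2>\delta\}$ for every $\delta>0$. It remains to show that
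\[m_\Gamma\{\psi_1>0,\psi_2>0\}\geq m(C_1\cap C_2).\]

The function $\chi_i(z)=\int_{\{\psi_i=0\}}a(t^{-1}z)\,dm_\Gamma(t)$ is continuous, because its lift to $\Gamma$ is a convolution of bounded functions. We have $\int\chi_if_i\,dm=\int_{\{\psi_i=0\}}\psi_i\,dm_\Gamma=0$. So $\chi_i$ vanishes on $C_i$, which is the support of $f_im$. Integrating $\chi_i$ over $C_i$ gives
\[\int a(z)\,m_\Gamma\{t:\psi_i(t)=0,\ tz\in C_i\}\,dm(z)=0\qquad(i=1,2).\]
Hence there is $z$ such that $\psi_1(t)>0$ and $\psi_2(t)>0$ for almost every $t$ with $tz\in C_1\cap C_2$. The set of $t$ with $tz\in C_1\cap C_2$ has measure $m(C_1\cap C_2)$.
\end{proof}

\begin{corollary}
There is an ergodic measure $\mu$ on the shift $\{0,1\}^\Z$ that has discrete spectrum, is $\mu$-diam-mean sensitive, and has a diam-mean sensitivity pair. Consequently such pairs need not be sequence entropy pairs, and $\mu$-diam-mean sensitivity is not an isomorphism invariant.
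\end{corollary}

\begin{proof}
Let $B\subseteq\T$ be a Borel set such that both $B$ and $B^c$ meet every arc in positive measure. For irrational $\alpha$, let $\mu$ be the image of Lebesgue measure under $t\mapsto(1_B(t+n\alpha))_{n\in\Z}$. This system is a factor of the rotation. It is therefore isomorphic to the induced rotation on a quotient group $Z$ of $\T$, and the coding followed by $\kappa$ is the quotient map. By the choice of $B$, we have $C([0])=C([1])=Z$. Theorem \ref{diam} gives $\Delta([0],[1])=1$, so the shift is $\mu$-diam-mean sensitive.

Since $C(U\cup U')=C(U)\cup C(U')$, repeated subdivision produces decreasing sequences of cylinders $U_1^n\subseteq[0]$ and $U_2^n\subseteq[1]$, shrinking to points $x_1$ and $x_2$, with $m(C(U_1^n)\cap C(U_2^n))>0$ for all $n$. By Theorem \ref{diam}, $(x_1,x_2)$ is a diam-mean sensitivity pair.

There are no sequence entropy pairs, by Proposition \ref{entropy}. The isomorphic rotation on $Z$ is an isometry, so it is not diam-mean sensitive.
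\end{proof}

\end{document}
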